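\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\Qplus}{\Q^{\mathrm{ab}}_{+}}
\newcommand{\ord}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\mmod}[1]{\ (\mathrm{mod}^{\times}\,#1)}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Cyclotomic extensions and distinct units]{Almost all cyclotomic extensions of a number field are distinct unit generated}
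\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fields of algebraic numbers in which every algebraic integer is a sum of distinct units. We prove that for every number field $K$ the field $K(\zeta_N)$ has this property for a set of integers $N$ of density one. For the algebraic extensions of $\Q$ that contain all real cyclotomic fields we give a necessary and sufficient condition. It also solves, for these fields, the problem of Jarden and Narkiewicz on rings of integers generated by their units. The only obstructions are CM subfields and wild ramification over them.
\end{abstract}

\maketitle

\section{Introduction}

It was noticed by Jacobson \cite{Jacobson} that in $\Q(\sqrt2)$ and $\Q(\sqrt5)$ each algebraic integer is a sum of pairwise distinct units. Such fields are now called distinct unit generated, or DUG. There is no further quadratic example (\'Sliwa \cite{Sliwa}), and the complex cubic ones were found by Belcher \cite{Belcher}. Hajdu and Ziegler \cite{HZ} reduced the totally complex quartic case to a finite list of candidates. All but eight of these were shown to be DUG in \cite{HZ} and by Dombek, Mas\'akov\'a and Ziegler \cite{DMZ}, who used expansions in a complex Pisot base. To describe all DUG fields is Problem~18 in the book of Narkiewicz \cite{Narkiewicz}. We use the following notion of Thuswaldner and Ziegler \cite{TZ}, also for fields of infinite degree.

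\begin{definition}
Let $\ord$ be a ring of algebraic integers. Its unit sum height $\omega(\ord)$ is the least $w$, if there is one, such that each element of $\ord$ is a sum of units of $\ord$ in which no unit occurs more than $w$ times. We put $\omega(\ord)=\infty$ if $\ord$ is not generated by its units. If $\ord$ is the ring of all integers of a field $K$, we write $\omega(K)$.
\end{definition}

Once the unit rank is at least two, repetitions of units can always be avoided (see \cite{MSS} and Section~\ref{Sec:comb}). The main difficulty is therefore to decide whether the units generate the ring of integers at all. This is Problem~A of Jarden and Narkiewicz \cite{JN}, which is posed for all algebraic extensions of $\Q$, finite or not. The criteria collected in the survey \cite{BFT} concern fields of unit rank at most one. As examples of infinite degree, Jarden and Narkiewicz gave the maximal abelian extension $\Qab$ of $\Q$ and the fields of all algebraic and of all real algebraic numbers. For an arbitrary number field there is the following answer to their Problem~B.

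\begin{theorem}[Frei \cite{Frei}]
Every number field $K$ has a finite extension whose ring of integers is generated by its units.
\end{theorem}

Frei's extension is built for the given field, by adjoining roots of suitable quadratic polynomials whose constant term is a unit. Like the results in small degree, it rests on units that can be written down.

The purpose of this paper is to treat fields whose units are not known explicitly. We show that no special construction is needed: almost any root of unity turns a given number field into a DUG field. Put $\zeta_N=e^{2\pi i/N}$ and $\eta_N=\zeta_N+\zeta_N^{-1}$. ``Almost all'' refers to natural density.

\begin{theorem}\label{Th:cyclo}
Let $K$ be a number field.
\begin{enumerate}
\item[(i)] The field $K(\zeta_N)$ is DUG for almost all $N$.
\item[(ii)] If $K$ has a real embedding and $\ord$ is any order of $K$, then $\omega(\ord[\eta_N])=1$ for almost all $N$.
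\end{enumerate}
\end{theorem}

Our second result settles both characterization problems for all algebraic extensions $M$ of $\Qplus=\Qab\cap\R$. Recall that a CM field is a totally complex quadratic extension of a totally real field. Among the subfields of $M$ that are totally real or CM there is a largest one, which we denote by $M_0$. A prime $\fl$ of $M_0$ above the prime number $\ell$ is called \emph{wild in $M$} if only one prime of $M$ lies above $\fl$ and the degree of each finite subextension of $M/M_0$ is a power of $\ell$.

\begin{theorem}\label{Th:criterion}
Let $M$ be an algebraic extension of $\Qplus$. Then $\omega(M)=\infty$ if $M_0$ is a CM field not containing $i$ and one of the following holds:
\begin{enumerate}
\item[(a)] $M=M_0$;
\item[(b)] two conjugate primes $\fl\ne\bar\fl$ of $M_0$ above $2$ are both wild in $M$;
\item[(c)] two conjugate primes $\fl\ne\bar\fl$ of $M_0$ above an odd prime are both wild in $M$, and $M_0$ has a prime $\fq=\bar\fq$ of odd residue characteristic.
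\end{enumerate}
In all other cases $M$ is DUG. In particular, every algebraic extension of $\Qab$ is DUG, and so is every algebraic extension of $\Qplus$ without a CM subfield.
\end{theorem}

These theorems do not decide whether a given number field is itself DUG, and we add nothing on the eight quartic fields left open in \cite{DMZ}.

The next section relates the problem to the capitulation of ray classes and lists the results that we quote. In Section~\ref{Sec:units} we construct units in prescribed residue classes. Sections~\ref{Sec:appl} and~\ref{Sec:exc} prove Theorems~\ref{Th:cyclo} and~\ref{Th:criterion} up to the requirement that the units be distinct. A counting argument in the last section supplies this.

\section{Connection to the capitulation of ideals}\label{Sec:context}

All fields of algebraic numbers are subfields of $\C$. We write $\ord_K$ for the ring of integers of $K$, $E_K$ for its unit group and $R_K=\Z[E_K]$ for the ring of sums of units. The discriminant and class number of a number field are $D_K$ and $h_K$, and $F_N=\Q(\eta_N)$. An \emph{$m$-unit} is a number that is a unit at all primes not dividing $m$. We write $x\equiv y\mmod{\fm}$ if $v(x/y-1)\ge v(\fm)$ for the valuation $v$ of each prime dividing $\fm$. If $N$ is prime to $D_K$, then $K$ and $\Q(\zeta_N)$ are linearly disjoint, and
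\begin{equation}\label{Eq:integers}
\ord_{K(\zeta_N)}=\ord_K[\zeta_N],\qquad \ord_{KF_N}=\ord_K[\eta_N].
\end{equation}

\begin{lemma}\label{lem:index}
Let $\ord$ be an order of $K$. If $K$ is not a CM field, or if $\ord$ contains a non-real root of unity, then $\Z[\ord^*]$ has finite index in $\ord_K$. The rings $\Z[\eta_N]$ are generated by their units.
\end{lemma}

\begin{proof}
The field $\Q(\ord^*)$ has the same unit rank as $K$. By Dirichlet's theorem, a proper subfield has this property only if $K$ is a CM field and the subfield is its maximal real subfield. This gives the first claim. For $N>1$, the number $\eta_N-2$ is a unit if $N$ is not a prime power, $\eta_N$ is a unit if $N$ is a power of $3$, and $\eta_N+1$ is a unit if $N$ is any other prime power.
\end{proof}

If $m\ord_K\subset R_K$ and $L=K(\zeta_N)$ with $N$ prime to $D_K$, then $m\ord_L\subset R_L$ by \eqref{Eq:integers}. Thus only the residues of the units of $L$ modulo the fixed number $m$ matter. To say that a number $a\in\ord_K$ prime to $m$ is congruent to a unit of $L$ is to say that the ray class of $(a)$ modulo $m$ capitulates in $L$.

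Capitulation in such extensions was studied by Gras \cite{Gras}. Kurihara \cite{Kurihara} proved that each ideal of a totally real field $K$ becomes principal in some $KF_N$. Bosca \cite{Bosca} gave a relative version, which Jaulent \cite{Jaulent} extended to ray classes with squarefree modulus. Over the base $\Q$ these theorems require $K$ to be totally real, whereas we need complex places and arbitrary moduli.

We follow Bosca's plan: a prime is made to ramify with a large index $n$, and the order of its class is bounded independently of $n$ by means of a suitable linear form on the units. With complex places there are too few units for this. One must then also control the residue symbols of a prime element modulo its own conjugates. These are the spins of \cite{FIMR}, and Chebotarev's theorem does not prescribe them. We cancel them by using two primes with equal spins, found by the box principle. This device is known from the work of Neukirch \cite{Neukirch} and of Khare, Larsen and Ramakrishna \cite{KLR}.

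Besides standard class field theory \cite{NeukirchBook}, we use the following three results.

\smallskip
\noindent\emph{Chevalley's formula} \cite[Ch.~13, Lemma~4.1]{Lang}. If $K$ is totally complex and $L/K$ is cyclic of degree $n$ with ramification indices $e_\fp$, then the number of Galois invariant ideal classes of $L$ is $h_K\prod_\fp e_\fp\big/\big(n\,[E_K:E_K\cap\Nm_{L/K}L^*]\big)$.

\smallskip
\noindent\emph{Schinzel's theorem} \cite[Theorem~2]{Schinzel}. Let $K$ be a field of characteristic $0$ containing exactly $w$ of the $n$-th roots of unity. If $X^n-x$ has abelian Galois group over $K$, then $x^w$ is an $n$-th power in $K$.

\smallskip
\noindent\emph{Tate's theorem} \cite[\S3.2, Proposition~9 and its proof]{Tate}. Let $K$ be a number field and $\ell$ a prime. The valuations of the different of $KF_{\ell^j}/F_{\ell^j}$ at the primes above $\ell$, normalized by $v(\ell)=1$, tend to $0$ as $j\to\infty$.

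\smallskip
The following notion keeps track of densities.

\begin{definition}
A set $\mathcal N$ of positive integers is \emph{rich} if for all $Q\ge1$ and $\delta>0$ there are finitely many elements of $\mathcal N$, all prime to $Q$, such that the integers divisible by none of them have density less than $\delta$.
\end{definition}

Almost all integers have a divisor in a given rich set. The elements of a rich set that are prime to a given integer form a rich set again.

\begin{lemma}\label{lem:rich}
A set of primes of positive density is rich. If $\mathcal N$ is rich and a rich set $\mathcal N(N_1)$ is given for each $N_1\in\mathcal N$, then the products $N_1N_2$ with $N_2\in\mathcal N(N_1)$ prime to $N_1$ form a rich set.
\end{lemma}

\begin{proof}
For such a set of primes we have $\prod(1-1/p)=0$. For the second claim take a finite set $\mathcal S\subset\mathcal N$ for the pair $(Q,\delta/2)$, and for each $N_1\in\mathcal S$ a finite subset of $\mathcal N(N_1)$ for the pair $(QN_1,\delta/(2|\mathcal S|))$.
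\end{proof}

Below, to \emph{select} an integer means to take it from a rich set, which may depend on the earlier choices, and prime to the integers selected before. By Lemma~\ref{lem:rich} the products of the selected integers form a rich set.

\section{Constructing units in prescribed residue classes}\label{Sec:units}

Our main tool is the following theorem.

\begin{theorem}\label{Th:approx}
Let $K$ be a number field and $a\in K^*$.
\begin{enumerate}
\item[(i)] Let $K$ have a real embedding and let $m\ge1$. The $N$ for which $KF_N$ contains an $m$-unit $\varepsilon\equiv a\mmod m$ form a rich set.
\item[(ii)] Let $\fm$ be an ideal of an imaginary quadratic subfield of $K$, prime to $\bar\fm$ and to $a$. The $N$ for which $KF_N$ contains a unit $\varepsilon\equiv a\mmod\fm$ form a rich set.
\end{enumerate}
\end{theorem}

In (i) the number $\varepsilon$ is a unit if $a$ is prime to $m$. In general it generates the part of $(a)$ supported on $m$. So every ideal of $K$ becomes principal in some $KF_N$.

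Let $K$ be a totally complex number field with exactly $w$ roots of unity and let $n$ be a multiple of $w$. We write $(x/\fp)$ for the $w$-th power residue symbol. A \emph{marking} of a prime $\fp\nmid n$ is a surjective homomorphism $\lambda\colon(\ord_K/\fp)^*\to\Z/n$ such that $(x/\fp)=\zeta_w^{\lambda(x)}$.

\begin{lemma}\label{lem:kummer}
Let $Q$ be a multiple of $nw$ and let $W$ be the group of $Q$-units of $K$. Let $\fp_0\nmid Q$ be a prime of norm $\equiv1\pmod{nw}$. Let $\kappa\colon W\to\Z/n$ be a homomorphism that vanishes on the roots of unity and satisfies $\zeta_w^{\kappa(x)}=(x/\fp_0)$. Then a set of primes of positive density in the ray class of $\fp_0$ modulo $Q$ admit a marking that induces $\kappa$ on $W$.
\end{lemma}

\begin{proof}
Let $L$ be the ray class field modulo $Q$, which contains $\zeta_{nw}$, and put $L'=L(W^{1/n})$. A Frobenius element $\phi_0\in\Gal(L'/K)$ of $\fp_0$ fixes $\zeta_{nw}$. Hence it multiplies $x^{1/n}$ by $\zeta_n^{\kappa_0(x)}$, where $\kappa_0\colon W\to\Z/n$ is a homomorphism vanishing on the roots of unity. By assumption $\kappa\equiv\kappa_0\pmod w$.

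Suppose that $x\in W$ is an $n$-th power in $L$. By Schinzel's theorem $x^w=y^n$ with $y\in K$. Then $y\in W$, and $x$ is $y^{n/w}$ times a root of unity, so $(\kappa-\kappa_0)(x)=0$. By Kummer theory there is $\tau\in\Gal(L'/L)$ such that $\tau\phi_0$ multiplies each $x^{1/n}$ by $\zeta_n^{\kappa(x)}$. Chebotarev's theorem gives a positive density of primes $\fp$ lying below a prime $\fP$ of $L'$ with Frobenius element $\tau\phi_0$. They belong to the ray class of $\fp_0$, and the congruence $x^{(\Nm\fp-1)/n}\equiv\zeta_n^{\lambda(x)}\pmod\fP$ defines the required marking.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\Omega$ be a totally complex Galois number field, $b\in\Omega^*$ and $m\ge1$. The $N$ for which $\Omega F_N$ contains a real $m$-unit $\varepsilon\equiv b\bar b\mmod m$ form a rich set.
\end{proposition}

\begin{proof}
Let $w$ be the number of roots of unity in $\Omega$. Put
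\[
P=m\,w\,h_\Omega\,|(\ord_\Omega/m)^*|,\qquad f=2\,[\Omega:\Q]\,w\,\varphi(m).
\]
For a number field $K$ write $K_P=\prod_{\ell\mid P}K\otimes\Q_\ell$.

\smallskip
\emph{Step 1: an auxiliary extension.} Select two primes $q_1,q_2\nmid PD_\Omega$ that split completely in $\Q(\zeta_{2f},\ell^{1/f}:\ell\mid P)$. Let $K'$ be the compositum of $\Omega$ and the quadratic subfield of $F_{q_1}$. Let $K$ be the compositum of $K'$ and the subfield of degree $f$ of $F_{q_2}$. Then
\[
G=\Gal(K/\Q)=\Gal(\Omega/\Q)\times\langle\rho\rangle\times\Z/f,\qquad\rho^2=1 .
\]
Put $d=|G|$ and let $c\in G$ be complex conjugation. The primes above $P$ split completely in $K/\Omega$. Every proper extension of $\Omega$, or of $K'$, inside $K$ ramifies above $q_1q_2$. Since the ramification index of $q_i$ in $K$ is less than $q_i-1$, it follows that $K$ has exactly $w$ roots of unity.

Let $b_P\in\Omega_P^*$ be equal to $b$ above $m$ and to $1$ at the other primes. Put $z'=(b_P,1)\in\Omega_P\times\Omega_P=K'_P$, so that $z'\rho(z')=b_P$. Let $\fz$ be the ideal of $K'$ supported on $P$ that has the valuations of $z'$. Then $\nu=\Nm_{K'/\Q}(z')/\Nm\fz$ lies in $\prod_{\ell\mid P}\Z_\ell^*$. Define
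\[
z=z'\cdot(1,\dots,1,\nu^{-w\varphi(m)})\in(K'_P)^f=K_P .
\]
From now on we regard $\fz$ as an ideal of $K$. The quotient $z/z'$ is a $w$-th power, and
\begin{equation}\label{Eq:z}
\Nm_{K/\Q}(z)=\Nm\fz,\qquad z\rho(z)\equiv b\mmod m .
\end{equation}

For $x,y\in K_P^*$ let $B(x,y)$ be the product of the $w$-th Hilbert symbols at the primes above $P$. Since each of these primes of $K'$ splits into $f$ primes of $K$, and $w\mid f$, we have
\begin{equation}\label{Eq:B}
B(x,y)=1\qquad\text{for }x,y\in(K'_P)^*.
\end{equation}
With the appropriate sign convention for $B$, the product formula for the Hilbert symbol gives
\begin{equation}\label{Eq:rec}
\prod_{\fp\nmid P}(x/\fp)^{v_\fp(y)}=B(x,y)\prod_{\fp\nmid P}(y/\fp)^{v_\fp(x)}
\end{equation}
for all $x,y\in K^*$ that have no prime $\fp\nmid P$ in common. Factors with exponent $0$ are omitted.

\smallskip
\emph{Step 2: the constants.} Let $E$ and $E'$ be the groups of $P$-units of $K$ and $K'$. Choose a $G$-stable complement of $E_{K'}\otimes\Q$ in $E'\otimes\Q$ that contains the prime divisors of $P$. Let $V$ be the group of those $y\in E$ whose image in $E\otimes\Q$ lies in this complement. Then $V$ is $G$-stable, $E/V$ is free, $V\cap E_K$ is the group of roots of unity, and
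\[
\fz^h=(\beta)\qquad\text{for some }h\ge1\text{ and }\beta\in V.
\]
Moreover $V\subset K'$. Indeed, a power of $y\in V$ lies in $K'$, so the conjugates of $y$ over $K'$ differ by roots of unity, and $y^w\in K'$. Thus $K'(y)/K'$ is unramified outside $P$, hence trivial.

By \eqref{Eq:B} we get $B(V,z)=1$. So the homomorphisms $\kappa\colon E/V\to\Z$ with
\begin{equation}\label{Eq:kappa}
\zeta_w^{\kappa(y)}=B(y,z)\qquad(y\in E)
\end{equation}
form a coset of $w\,\mathrm{Hom}(E/V,\Z)$. In $\Z[G]$ put
\[
\xi=w(1-c),\qquad\tilde\kappa(y)=\sum_{g\in G}\kappa(g^{-1}y)\,g,\qquad J=\tilde\kappa(E_K)+\Z[G]\xi .
\]
We claim that $J$ has rank at least $d-1$ for some $\kappa$ in this coset. The rank condition is Zariski open and the coset is Zariski dense in $\mathrm{Hom}(E/V,\R)$. So it suffices to find one real-valued $\kappa$ for which $J$ spans a real space of dimension $d-1$. Take any $\kappa$ that equals $\log|\cdot|$ on $E_K$. By Dirichlet's theorem $\tilde\kappa(E_K)$ spans a space of dimension $d/2-1$, whose elements satisfy $xc=x$. The space $\R[G]\xi$ has dimension $d/2$, and its elements satisfy $xc=-x$. This proves the claim. Fix such a $\kappa$ in the coset, and an integer $C_1$ such that for every $n$ the image of $J$ in $(\Z/n)[G]$ has at least $n^{d-1}/C_1$ elements. Now set
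\[
r=P+1,\quad C_2=d!\,(r^2-1)^{d/2},\quad C=h^{2d+1}h_KC_1C_2,\quad n=P^{C+1},\quad\mathcal R=(\Z/n)[G].
\]

For each $s\in\mathcal R$ there is an integer $\alpha=\alpha(s)$ such that
\begin{equation}\label{Eq:theta}
[\mathcal R:\mathcal R\theta]\le C_2,\qquad\text{where }\theta=(r+\rho)\alpha-(1+\rho)s+\xi .
\end{equation}
To see this, lift $s$ to $\Z[G]$. The determinant $\Delta(\alpha)$ of right multiplication by $\theta$ on $\Z[G]$ is an integer polynomial of degree $d$ in $\alpha$ with leading coefficient $(r^2-1)^{d/2}$. Its $d$-th difference equals $C_2$. Hence for each $\ell\mid P$ some $\alpha$ satisfies $v_\ell(\Delta(\alpha))\le v_\ell(C_2)$. By the Chinese remainder theorem one $\alpha$ does so for all $\ell\mid P$, and \eqref{Eq:theta} follows. With this $\alpha$ we put
\[
A(s)=\rho(\alpha-s)+\xi,\qquad A'(s)=\rho(r\alpha-s+\xi),
\]
where the products are taken in $\mathcal R$.

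\smallskip
\emph{Step 3: a sequence of primes.} Let $Q_0$ be a power of $P$, divisible by $nP$, such that the elements $\equiv1\pmod{Q_0}$ of $K_P$ are $w$-th powers. Call $\Pi\in K^*$ \emph{admissible} if $\Pi\equiv z\mmod{Q_0}$ and $(\Pi)=\fp\fz$, where $\fp$ is a prime above a prime number $p\nmid P$ that splits completely in $K$. In this case $p=\Nm_{K/\Q}(\Pi/z)\equiv1\pmod{nw}$ by \eqref{Eq:z}, so $\fp$ has a marking $\lambda$. Extend $\lambda$ to $K_\fp^*=\Q_p^*$ by $\lambda(p)=0$, and define the $G$-homomorphism
\[
\Lambda\colon K^*\to\mathcal R,\qquad\Lambda(x)=\sum_{g\in G}\lambda(g^{-1}x)\,g .
\]
We call $s=\Lambda(\Pi)$ the \emph{spin} of $(\Pi,\lambda)$.

The reciprocity law restricts these symbols modulo $w$. By \eqref{Eq:rec} and \eqref{Eq:kappa},
\begin{equation}\label{Eq:R1}
\lambda(y)\equiv\kappa(y)\pmod w\qquad(y\in E).
\end{equation}
Let $\Pi'$ be admissible too, with data $\fp',p',\lambda',\Lambda'$. By \eqref{Eq:B} we have $B(g^{-1}\Pi,\Pi')=1$. So if $g^{-1}\fp\ne\fp'$, then
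\[
(g^{-1}\Pi/\fp')=(\Pi'/g^{-1}\fp)=g^{-1}\big((g\Pi'/\fp)\big).
\]
Write $g\zeta_w=\zeta_w^{u(g)}$, and let $*$ be the anti-involution of $(\Z/w)[G]$ with $g^*=u(g)g^{-1}$. The last formula says that
\begin{equation}\label{Eq:R2}
\Lambda'(\Pi)\equiv\Lambda(\Pi')^*\ \text{ if }p\ne p',\qquad\text{and}\qquad s\equiv s^*\pmod w .
\end{equation}
For the second congruence take $\Pi'=\Pi$ and $g\neq1$; the coefficient of $1$ is not changed by $*$. As $\rho$ is central and $\rho^*=\rho$, every spin $s$ satisfies
\begin{equation}\label{Eq:R3}
A'(s)^*\equiv\rho(\alpha-s)\equiv A(s)\pmod w .
\end{equation}

We now construct admissible numbers $\Pi_1,\Pi_2,\dots$, with distinct primes $p_j$, markings $\lambda_j$ and spins $s_j$, such that
\begin{equation}\label{Eq:sequence}
\lambda_j|_E=\kappa\bmod n,\qquad\Lambda_j(\Pi_i)=A(s_i),\qquad\Lambda_i(\Pi_j)=A'(s_i)\qquad(i<j).
\end{equation}
Suppose that $\Pi_i$ and $\lambda_i$ are given for $i<j$, and put $Q=Q_0p_1\cdots p_{j-1}$. Since the $\lambda_i$ are surjective, there is $y\in K^*$ prime to the $p_i$ with $y\equiv z\mmod{Q_0}$ and $\Lambda_i(y)=A'(s_i)$ for all $i<j$. For each completely split prime $\fp$ in the ray class of $(y)\fz^{-1}$ modulo $Q$, the ideal $\fp\fz$ has a generator $\Pi\equiv y\mmod Q$. This $\Pi$ is admissible, and $\Lambda_i(\Pi)=A'(s_i)$. Let $\fp_0$ be one such prime.

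The group $W$ of $Q$-units is the direct product of $E$ and the free abelian group on the $g\Pi_i$, where $g\in G$ and $i<j$. So the first two conditions in \eqref{Eq:sequence} prescribe a homomorphism $W\to\Z/n$, which vanishes on the roots of unity. By \eqref{Eq:R1}, \eqref{Eq:R2} and \eqref{Eq:R3} it agrees modulo $w$ with any marking of $\fp_0$. Lemma~\ref{lem:kummer} therefore allows us to select $p_j$ from a set of primes of positive density, together with $\Pi_j$ and $\lambda_j$ satisfying \eqref{Eq:sequence}.

After $n^d+1$ steps two of the spins are equal. Let $N$ be the product of $q_1$, $q_2$ and all the $p_j$. These $N$ form a rich set, and it remains to find $\varepsilon$ in $\Omega F_N$. We give the two terms with equal spin the indices $1$ and $2$, in their original order, and write $s=s_1=s_2$ and $\alpha=\alpha(s)$.

\smallskip
\emph{Step 4: a cyclic field.} The character $\lambda_1+r\lambda_2\colon(\Z/p_1p_2)^*\to\Z/n$ defines a cyclic field $F$ of degree $n$, in which $p_1$ and $p_2$ are totally ramified. It vanishes on $-1$ and on all $\ell\mid P$, because these lie in $V$. Hence $F$ is real and the primes $\ell\mid P$ split completely in it. Put $L=KF\subset\Omega F_N$. The extension $L/K$ is cyclic of degree $n$, totally ramified at the $2d$ primes above $p_1p_2$, and unramified elsewhere.

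The sum of the coefficients of $\Lambda_j(\Pi_i)$ is $\lambda_j(\Nm_{K/\Q}\Pi_i)$. This equals $\lambda_j(p_i)$, since $\Nm\fz\in V$. So the coefficients of $s$ have sum $0$, and then \eqref{Eq:sequence} gives $\lambda_2(p_1)=\alpha$ and $\lambda_1(p_2)=r\alpha$. Evaluating the id\`ele class character of $F$ at the principal id\`eles $p_1$ and $p_2$, we see that the local norms from $F$ at $p_i$ are killed by the homomorphism $\psi_i\colon\Q_{p_i}^*\to\Z/n$ defined by
\[
\psi_i=\lambda_i\text{ on units},\qquad\psi_1(p_1)=-r\alpha,\qquad\psi_2(p_2)=-\alpha .
\]
Hence the $G$-homomorphism
\[
\Psi\colon K^*\to\mathcal R^2,\qquad\Psi(x)=\Big(\sum_g\psi_1(g^{-1}x)\,g,\ \sum_g\psi_2(g^{-1}x)\,g\Big)
\]
vanishes on $\Nm_{L/K}L^*$. It equals $(\tilde\kappa,\tilde\kappa)$ on $E$, so it vanishes on $V$. By \eqref{Eq:sequence},
\[
\Psi(\Pi_1)=\big(s-r\alpha,\ \rho(\alpha-s)+\xi\big),\qquad
\Psi(\rho\Pi_2)=\big(r\alpha-s+\xi,\ \rho(s-\alpha)\big).
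\]
Put $\Pi=\Pi_1\cdot\rho\Pi_2$ and $\pi=\Pi\bar\Pi$. Then
\[
\Psi(\Pi)=(\xi,\xi),\qquad\Psi(\pi)=(1+c)(\xi,\xi)=0 .
\]

Let $U$ be the group generated by $E_K$ and the conjugates of $\Pi_1$ and $\Pi_2$. The module $\Psi(U)$ contains $(x,x)$ for all $x\in J$. Its image under $(x_1,x_2)\mapsto x_2-x_1$ contains $\mathcal R\theta$, because $\Psi(\Pi_1)$ is mapped to $\theta$. Thus $|\Psi(U)|\ge n^{2d-1}/(C_1C_2)$. The group $U_0$ of $p_1p_2$-units of $K$ contains $E_K$ and the conjugates of $\Pi_i^h/\beta$. Therefore $\Psi(U_0)\supset h\Psi(U)$, and
\begin{equation}\label{Eq:large}
|\Psi(U_0)|\ge\frac{n^{2d-1}}{h^{2d}C_1C_2}.
\end{equation}

\smallskip
\emph{Step 5: the number $\varepsilon$.} For $y\in U_0$ we have $(y)=\fA_y^n$ with a $\Gal(L/K)$-invariant ideal $\fA_y$ of $L$, whose norm to $K$ is $(y)$. Let $\mathcal C$ be the group of the classes of these ideals. Since $\Psi$ kills norms, Chevalley's formula gives
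\[
|\mathcal C|\le h_K\,n^{2d-1}/|\Psi(E_K)| .
\]
If $\fA_y$ is principal, then $y$ is a norm times a unit, so $\Psi(y)\in\Psi(E_K)$. Hence $[\fA_y]\mapsto\Psi(y)$ is a well-defined surjection $\mathcal C\to\Psi(U_0)/\Psi(E_K)$. By \eqref{Eq:large} its kernel has order at most $C/h$.

We have $(\pi)=\fA^n\mathfrak a$, where $\fA=\bar\fA$ is supported on $p_1p_2$, and $\mathfrak a$ is the part of the ideal $(b\bar b)$ of $\Omega$ supported on $m$. Dividing $\pi^h$ by four conjugates of $\beta$, we obtain $y\in U_0$ with $\fA_y=\fA^h$ and $\Psi(y)=0$. So the order $H$ of the class of $\fA$ is at most $C$. It also divides $nh_\Omega$, so its prime factors divide $P$. It follows that $H\mid P^C$, and that $n/(2H)$ is an integer divisible by $|(\ord_\Omega/m)^*|$. As the primes above $m$ split completely in $L/\Omega$, this integer annihilates $(\ord_L/m)^*$.

Write $\fA^H=(\gamma)$ and put
\[
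\varepsilon=\pi\cdot(\gamma\bar\gamma)^{-n/(2H)}.
\]
This number is real and generates $\mathfrak a$, so it is an $m$-unit. Since $\gamma$ is prime to $m$, we have $\varepsilon\equiv\pi\equiv b\bar b\mmod m$ by \eqref{Eq:z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:approx}]
In case (i) we may assume $K\subset\R$. In case (ii) let $m$ be the norm of $\fm$. Let $\Omega\supset K$ be a totally complex Galois number field, of degree $d$.

We can select $N_0$ prime to $m$ such that each $\ell\mid m$ has residue degree divisible by $d$ in $F_{N_0}$. Indeed, let $q^j$ be a prime power dividing $d$. The number $\ell^{1/q^2}$ lies in no abelian field. Hence there is a positive density of primes $p\equiv1\pmod{q^{j+2}}$ modulo which $\ell$ is not a $q^2$-th power. The order of $\ell$ modulo such a $p$ is divisible by $q^{j+1}$, so its residue degree in $F_p$ is divisible by $q^j$.

Now $a$ is a local norm from $\Omega F_{N_0}$ to $KF_{N_0}$ at each prime above $m$. To see this, let $\hat\Omega$, $\hat K$, $\hat F$ be the completions of $\Omega$, $K$, $F_{N_0}$, and let $T$ be the maximal unramified subextension of $\hat\Omega/\hat K$. The field $\hat F$ is unramified over $\Q_\ell$, and its degree is divisible by that of $\hat\Omega$. Hence $\hat K\hat F=T\hat F$, the degree $[T\hat F:T]$ is a multiple of $[\hat\Omega:T]$, and restriction identifies $\Gal(\hat\Omega\hat F/T\hat F)$ with $\Gal(\hat\Omega/T)$. The norm residue symbol of $a$ for the first of these extensions corresponds to that of $a^{[T\hat F:T]}$ for the second, and so it is trivial.

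Replace $K$ and $\Omega$ by $KF_{N_0}$ and $\Omega F_{N_0}$. In case (i), weak approximation gives $b\in\Omega^*$ with $\Nm_{\Omega/K}b\equiv a\mmod m$. Select $N_1$ prime to $D_\Omega$, with $\varepsilon$ as in Proposition~\ref{prop:main}. Then $\varepsilon\in(\Omega\cap\R)F_{N_1}$. Its norm from this field to $KF_{N_1}$ is an $m$-unit congruent to $\Nm_{(\Omega\cap\R)/K}(b\bar b)=\Nm_{\Omega/K}b$, and hence to $a$.

In case (ii) choose $b$ prime to $m$ with $\Nm_{\Omega/K}b\equiv a\mmod\fm$ and $b\equiv1\mmod{\bar\fm}$. With $N_1$ as before, $\varepsilon$ is a unit and $\varepsilon\equiv b\mmod\fm$. Its norm from $\Omega F_{N_1}$ to $KF_{N_1}$ is the required unit. In both cases we take $N=N_0N_1$.
\end{proof}

\section{Application to cyclotomic extensions of a number field}\label{Sec:appl}

We prove that the rings in Theorem~\ref{Th:cyclo} are generated by their units for almost all $N$. Their unit rank tends to infinity with $N$, so Lemma~\ref{lem:distinct} below then gives the theorem.

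\begin{proof}[Proof of Theorem~\ref{Th:cyclo}(i)]
We first show that for every number field $K$,
\begin{equation}\label{Eq:claim}
\ord_K\subset R_{K(\zeta_N)}\qquad\text{for almost all }N.
\end{equation}
It is enough to treat one element $x$ of an integral basis. The relation $x\in R_{K(\zeta_N)}$ passes to multiples of $N$, so we only need it for a rich set of $N$.

Select an odd prime $q_1$ and put $K_1=K(\zeta_{q_1})$. By Lemma~\ref{lem:index} there is $m\ge2$ with $m\ord_{K_1}\subset R_{K_1}$. Select a prime $q_2\equiv-1\pmod{8m}$ with $q_2\nmid D_{K_1}$ and $q_2>m^{[K:\Q]}$. The prime divisors of $m$ split in $\Q(\sqrt{-q_2})\subset\Q(\zeta_{q_2})$. Thus $(m)=\fm\bar\fm$ with $\fm$ prime to $\bar\fm$, and there is $e\in\bar\fm$ with $1-e\in\fm$. The number $a=x-\zeta_{q_2}$ is prime to $m$, because the residue fields of $K$ above $m$ are too small to contain an element of order $q_2$.

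Apply Theorem~\ref{Th:approx}(ii) to $K_1(\zeta_{q_2})$, once with $\fm$ and once with $\bar\fm$, selecting $N_1$ and $N_2$ prime to $D_{K_1}$. Put $N=q_1q_2N_1N_2$ and $L=K(\zeta_N)$. We obtain units $\varepsilon_1\equiv a\pmod\fm$ and $\varepsilon_2\equiv a\pmod{\bar\fm}$ of $L$. Hence
\[
x\equiv\zeta_{q_2}+e\,\varepsilon_1+(1-e)\,\varepsilon_2\pmod{m\ord_L}.
\]
Here $e\in\Z[\zeta_{q_2}]\subset R_L$, and $m\ord_L=m\ord_{K_1}[\zeta_{N/q_1}]\subset R_L$ by \eqref{Eq:integers}. So $x\in R_L$, which proves \eqref{Eq:claim}.

For arbitrary $N$, let $N_0$ be its largest divisor composed of primes dividing $D_K$. By \eqref{Eq:integers} the ring of integers of $K(\zeta_N)$ is $\ord_{K(\zeta_{N_0})}[\zeta_{N/N_0}]$. Apply \eqref{Eq:claim} to $K(\zeta_{N_0})$. It shows that the $N$ with a given value of $N_0$ for which this ring is not generated by its units have density $0$. The $N$ with $N_0>Y$ have upper density at most $\sum_{N_0>Y}1/N_0$, which tends to $0$ as $Y\to\infty$.
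\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:cyclo}(ii)]
By Lemma~\ref{lem:index} there is $m\ge2$ with $m\ord_K\subset\Z[\ord^*]$. Let $x\in\ord$, and select a prime $q\nmid D_K$ with $q>m^{2[K:\Q]}$. Then $x-\eta_q$ is prime to $m$, since otherwise the quadratic extension of a residue field of $K$ above $m$ would contain an element of order $q$. By Theorem~\ref{Th:approx}(i) for $KF_q$ we can select $N_1$ prime to $D_K$ such that, with $N=qN_1$, some unit $\varepsilon$ of $KF_N$ is congruent to $x-\eta_q$ modulo $m$. By \eqref{Eq:integers},
\[
x-\varepsilon\in\eta_q+m\ord_K[\eta_N]\subset\Z[\ord^*][\eta_N].
\]
So $\varepsilon$ lies in $\ord[\eta_N]$ and is a unit of this ring. As $\Z[\eta_N]$ is generated by its units, $x$ is a sum of units of $\ord[\eta_N]$. This passes to multiples of $N$ and hence holds for almost all $N$. It remains to let $x$ run through a basis of $\ord$.
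\end{proof}

\begin{remark}
The proof needs $N$ to have prime factors of prescribed splitting types. We do not know whether $K(\zeta_N)$ is DUG for all sufficiently large $N$.
\end{remark}

\section{Three exceptional cases}\label{Sec:exc}

Let $M\supset\Qplus$ be algebraic, let $R=R_M$, and let $k$ be the maximal totally real subfield of $M$. By Theorem~\ref{Th:cyclo} we have $R=\ord_M$ if $M$ has a real embedding, and also if $i\in M$, since then $M\supset\Qab$. In particular $\ord_k\subset R$ in all cases.

Every element of $\overline{\mathbb F}_\ell$ has the form $x+x^{-1}$, so the residue fields of $k$ are algebraically closed. A prime $\fL$ of an algebraic extension of $k$ thus has the same residue field as the prime of $k$ below it. We write $x(\fL)$ for the residue of $x$ in this field. Then $(gx)(g\fL)=x(\fL)$ for each $k$-automorphism $g$. We shall also use the following consequence of the definition of the different: if, after localization at a prime number, the different of an extension divides an element $t$ of the base, then $t$ is the trace of an integral element.

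\begin{lemma}\label{lem:CM}
Let $M_0$ be a CM field with $i\notin M_0$. Then $\bar u=\pm u$ for each unit $u$ of $M_0$. A unit with $\bar u=-u$ exists if and only if $M_0$ has no prime $\fq=\bar\fq$ of odd residue characteristic.
\end{lemma}

\begin{proof}
The quotient $\bar u/u$ is a root of unity, and a non-real root of unity generates $\Qab$ over $\Qplus$. So $\bar u=\pm u$. If $\fq=\bar\fq$, then $\bar u(\fq)=u(\fq)$, which excludes $\bar u=-u$ in odd characteristic.

Suppose that there is no such $\fq$, and write $M_0=k(\sqrt{-\beta})$. Then $v(\beta)\in2v(k^*)$ for every valuation $v$ of $k$. For odd residue characteristic this holds because $v$ splits in $M_0$. Above $2$ it holds because $k$ contains all $F_{2^j}$, so that $v(k^*)$ is $2$-divisible. For the number fields $k'$ with $\beta\in k'\subset k$, the finite sets of primes at which $\beta$ has odd order form an inverse system. Its limit is empty, so one of the sets is empty. Then $(\beta)=\mathfrak b^2$ in $k'$. By Theorem~\ref{Th:approx}(i), or by \cite{Kurihara}, the ideal $\mathfrak b$ has a generator $\gamma\in k$. Take $u=\sqrt{-\beta}/\gamma$.
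\end{proof}

\begin{lemma}\label{lem:necessary}
In the cases \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{Th:criterion} we have $R\ne\ord_M$.
\end{lemma}

\begin{proof}
In case (a), Lemma~\ref{lem:CM} gives $x+\bar x\in2\ord_M$ for all $x\in R$. Let $K\subset M$ be a CM number field. By Tate's theorem, for large $j$ the different of $KF_{2^j}$ over its maximal real subfield divides $\sqrt2$ at the primes above $2$. So some $x\in\ord_M$ has $x+\bar x\notin2\ord_M$.

In cases (b) and (c), let $\fL$ and $\fL'$ be the primes of $M$ above $\fl$ and $\bar\fl$, and let $\ell$ be their residue characteristic. Let $u\in E_M$ have degree $\ell^j$ and norm $u_0$ over $M_0$. Since $\fL$ is the only prime above $\fl$, all conjugates of $u$ over $M_0$ have the residue $u(\fL)$ at any prime above $\fl$. Hence $u_0(\fl)=u(\fL)^{\ell^j}$, and likewise $u_0(\bar\fl)=u(\fL')^{\ell^j}$. By Lemma~\ref{lem:CM} we have $\bar u_0=\pm u_0$, with the plus sign if $\ell$ is odd. So $u_0(\fl)=u_0(\bar\fl)$, and therefore $u(\fL)=u(\fL')$. This equation then holds on $R$. It does not hold on $\ord_M$, as $\fL\neq\fL'$.
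\end{proof}

For the converse we assume from now on that $M$ has no real embedding and is not a CM field. Then $M$ contains a totally complex number field $K_1$ that is not a CM field, and every extension of $K_1$ shares these two properties. Fix a prime $\ell$. A subscript $\ell$ denotes the tensor product with the local ring $\Z_{(\ell)}$.

\begin{lemma}\label{lem:norms}
Let $K_1\subset K\subset M$ and let $\Omega/K$ be finite. Let $y=b_1\cdots b_s$, where each $b_i\in\Omega^*$ has a real conjugate over $\Q$. If $x=\Nm_{\Omega/K}y$ is a unit at all primes above $\ell$, then $x\in R_\ell$.
\end{lemma}

\begin{proof}
All data are defined over a number field, so we may assume that $K$ is one. By Lemma~\ref{lem:index} we have $\ell^j\ord_K\subset R_\ell$ for some $j\ge1$. By Theorem~\ref{Th:approx}(i) for the fields $\Q(b_i)$, there are $N$ prime to $D_\Omega$ and $\ell$-units $\varepsilon_i\in\Omega F_N$ with $\varepsilon_i\equiv b_i\mmod{\ell^j}$. The norm $\varepsilon$ of $\varepsilon_1\cdots\varepsilon_s$ to $KF_N$ is an $\ell$-unit, and $\varepsilon\equiv x\mmod{\ell^j}$. So $\varepsilon$ is a unit, and $x-\varepsilon\in\ell^j\ord_K[\eta_N]_\ell\subset R_\ell$.
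\end{proof}

Let $\Omega$ be a finite Galois extension of a totally real field. Each embedding $\sigma\colon\Omega\to\C$ defines a \emph{complex conjugation} $c$ in the Galois group by $\bar\sigma=\sigma c$. The elements fixed by $c$ have a real conjugate. The products $cc'$ of two complex conjugations generate a normal subgroup, and all complex conjugations agree on its fixed field. Hence
\begin{equation}\label{Eq:cc}
\text{a subfield of $\Omega$ fixed by all products $cc'$ is totally real or CM.}
\end{equation}

\begin{lemma}\label{lem:radical}
The ring $R_\ell$ contains the radical of the ideal $(\ell)$ of $(\ord_M)_\ell$.
\end{lemma}

\begin{proof}
Let $t=2-\eta_{\ell^s}$ with $s\ge1$. Its valuation at the primes above $\ell$ is positive and tends to $0$ as $s\to\infty$. So it suffices to prove, for every $s$, that $t^8\ord_K\subset R_\ell$ for each number field $K$ with $K_1\subset K\subset M$. Let $\Omega$ be the Galois closure of $K$. We adjoin $F=F_{\ell^j}$ to both fields, with $j\ge s$ so large that by Tate's theorem the different of $\Omega/F$ divides $t$ above $\ell$. Put
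\[
O=(\ord_K)_\ell,\qquad O'=(\ord_\Omega)_\ell,\qquad S=R_\ell\cap K,\qquad H=\Gal(\Omega/K),\qquad\Tr=\Tr_{\Omega/K}.
\]
Then $t\in S$ and $tO\subset\Tr\,O'$.

Let $(x_i)$ be a basis of $O'$ over the discrete valuation ring $(\ord_F)_\ell$, and let $(y_i)$ be $t$ times the dual basis for the trace form of $\Omega/F$. Then $y_i\in O'$. For $g,g'\in\Gal(\Omega/F)$, the sum $\sum_ig(x_i)g'(y_i)$ equals $t$ if $g=g'$ and $0$ otherwise. By \eqref{Eq:cc}, and since $K$ is totally complex, there are complex conjugations $c,c'$ such that the cosets $H$, $Hc$, $Hc'$ are distinct. Hence, for $z\in O'$,
\begin{equation}\label{Eq:traces}
\sum_i\Tr\big(zx_i+c(zx_i)\big)\,\Tr\big(y_i+c'y_i\big)=t\,\Tr\,z .
\end{equation}

For $y\in O'$, Lemma~\ref{lem:norms} shows that $S$ contains
\[
\Nm_{\Omega/K}\big(1+t^3(y+cy)\big)-1\equiv t^3\,\Tr(y+cy)\pmod{t^6O},
\]
and the same holds with $c'$. Multiplying such elements in pairs and using \eqref{Eq:traces}, we get $t^7\,\Tr\,O'\subset S+t^9O$. Thus $t^8O\subset S+t^9O$, and by iteration $t^8O\subset S+t^nO$ for all $n$. For large $n$ we have $t^nO\subset S$ by Lemma~\ref{lem:index}.
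\end{proof}

\begin{lemma}\label{lem:separate}
Let $\fL\ne\fL'$ be primes of $M$ above $\ell$ with $\fL\cap R=\fL'\cap R$. Then $x(\fL)=x(\fL')$ for all $x\in R_\ell$, and the primes of $M_0$ below $\fL$ and $\fL'$ are wild in $M$.
\end{lemma}

\begin{proof}
Since $\ord_k\subset R$, both primes lie above the same prime $\fp$ of $k$. For $x\in R$ there is $a\in\ord_k$ with $x-a\in\fL\cap R=\fL'\cap R$. This proves the first claim.

Let $K$ be a finite extension of $K_1M_0$ inside $M$ in which $\fL$ and $\fL'$ are still distinct; we keep their names. By symmetry it suffices to show that $\fL$ is the only prime of $K$ above $\fL\cap M_0$ and that $[K:M_0]$ is a power of $\ell$. Let $\Omega$ be the Galois closure of $K/k$, and let $G\supset G_0\supset H$ be its groups over $k$, $M_0$ and $K$.

Let $\mathcal T\subset\Omega^*$ be the group generated by the elements with a real conjugate and by the kernel of $\Nm=\Nm_{\Omega/K}$. The $g\in G$ such that $gb/b\in\mathcal T$ for all $b\in\Omega^*$ form a subgroup. It contains $H$. It also contains all products $cc'$, because
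\[
\frac{cc'b}{b}=\frac{c(c'b)\cdot c'b}{c'b\cdot b}.
\]
By \eqref{Eq:cc} its fixed field lies in $M_0$, so it contains $G_0$. Hence Lemma~\ref{lem:norms} and the first claim give
\begin{equation}\label{Eq:equal}
\Nm(gb/b)(\fL)=\Nm(gb/b)(\fL')
\end{equation}
whenever $g\in G_0$ and $gb/b$ is a unit at all primes above $\ell$. To evaluate this we use that, for a prime $\mathfrak M$ of $K$ above $\fp$ and $y\in\Omega$ prime to $\ell$,
\[
(\Nm y)(\mathfrak M)=\prod_{\mathfrak Q\mid\mathfrak M}y(\mathfrak Q)^{e(\mathfrak M)},
\]
where $e(\mathfrak M)$ is the order of the stabilizer in $H$ of a prime $\mathfrak Q$ of $\Omega$ above $\mathfrak M$.

Choose a $G$-stable number field $\Omega_1\subset\Omega$ on which $G$ acts faithfully. We take it so large that the finitely many primes of $\Omega$ above $\fp$ remain distinct in $\Omega_1$, with residue fields of more than $2|G|+1$ elements. Fix a prime $\fP$ of $\Omega$ above $\fL$.

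Suppose that a prime $\fL''\ne\fL$ of $K$ lies above $\fL\cap M_0$. Take $g\in G_0$ with $g\fP\mid\fL''$. Take $b\in\ord_{\Omega_1}$ whose residue $\beta$ at $\fP$ is nonzero and of order greater than $2|G|$, and whose residue at every other prime of $\Omega_1$ above $\ell$ is $1$. The left side of \eqref{Eq:equal} is $\beta^{-e(\fL)}$, and the right side is $1$ or $\beta^{e(\fL'')}$. This is a contradiction.

So $\fL$ is the only prime above $\fL\cap M_0$. If $D$ is the stabilizer of $\fP$ in $G_0$, then $G_0=HD$ and $[K:M_0]=[D:D\cap H]$. Now take $b\in\ord_{\Omega_1}$ that is a uniformizer of $\Omega_1$ at $\fP$ and has residue $1$ at every other prime of $\Omega_1$ above $\ell$. Since $D$ acts trivially on the residue field, $\chi(g)=(gb/b)(\fP)$ is a character of $D$ whose kernel is an $\ell$-group. For $g\in D$, equation \eqref{Eq:equal} reads $\chi(g)^{|D\cap H|}=1$. Hence the part of $|D|$ prime to $\ell$ divides $|D\cap H|$, and $[K:M_0]$ is a power of $\ell$.
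\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:criterion}]
If $R=\ord_M$, then every integer of $M$ is a sum of units in a number field of unit rank at least two inside $M$. So $M$ is DUG by Lemma~\ref{lem:distinct}. In view of Lemma~\ref{lem:necessary}, it remains to show that $R\ne\ord_M$ puts us in one of the three cases.

Suppose that $R\neq\ord_M$ and that (a) fails. Then $i\notin M$, and $M$ has no real embedding and is not a CM field. There is a maximal ideal $\mathfrak n$ of $R$ with $R_{\mathfrak n}\ne(\ord_M)_{\mathfrak n}$; let $\ell$ be its residue characteristic. If only one prime of $M$ lay above $\mathfrak n$, then $(\ord_M)_{\mathfrak n}$ would be a local ring whose maximal ideal is the radical of $(\ell)$. That ideal lies in $R_{\mathfrak n}$ by Lemma~\ref{lem:radical}, and $\ord_k\subset R$ maps onto the residue field. The two rings would then be equal.

So two primes $\fL\ne\fL'$ lie above $\mathfrak n$. By Lemma~\ref{lem:separate}, the primes of $M_0$ below them are wild in $M$, and in particular distinct. They lie above the same prime of $k$. Hence $M_0$ is a CM field, and they form a conjugate pair $\fl\ne\bar\fl$. If $\ell=2$, we are in case (b). If $\ell$ is odd, the equation $u(\fl)=u(\bar\fl)$ shows that no unit of $M_0$ satisfies $\bar u=-u$. By Lemma~\ref{lem:CM} we are in case (c).
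\end{proof}

\begin{remark}
The obstruction from wild primes does occur. Let $\vartheta=\sqrt{-5-\sqrt{17}}$ and $M=\Qplus(\vartheta,\sqrt[4]2)$. Then $M_0=\Qplus(\vartheta)$ and $[M:M_0]=2$. Since $\Q(\vartheta)$ is not normal over $\Q$, we have $i\notin M_0$. As $\sqrt{-7}\in\Q_2$, the compositum of $\Qplus$ and $\Q_2$ is the maximal abelian extension of $\Q_2$. It contains $\vartheta$, because $\sqrt{17}\in\Q_2$. By Schinzel's theorem it does not contain $\sqrt[4]2$. So $M$ falls under (b). Its units generate $M$ as a field, but they do not generate its ring of integers. In particular, the real embedding in Theorem~\ref{Th:cyclo}(ii) cannot be replaced by the assumption that $K$ is not a CM field.
\end{remark}

\section{A combinatorial argument}\label{Sec:comb}

It remains to remove repeated units. Misawa, Sawa and \v Spiranec \cite{MSS} recently proved an equivalence of this kind and deduced from it a conjecture of Thuswaldner and Ziegler. We claim no novelty for the lemma below and prove it for completeness. The count of subset sums goes back to Birch \cite{Birch}.

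\begin{lemma}\label{lem:distinct}
In an order $\ord$ of unit rank at least two, every sum of units is a sum of distinct units.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by two multiplicatively independent units $\epsilon_1,\epsilon_2$, and let $D\ge1$. Consider the units $\epsilon_1^{Di}\epsilon_2^{Dj}$ with $0\le i,j<n$. This set has $2^{n^2}$ subsets. All conjugates of their sums are bounded by $e^{O(n)}$, so the sums take only $e^{O(n)}$ values. For large $n$ two subsets have the same sum. Cancelling their common terms and dividing by one of the remaining terms, we get
\begin{equation}\label{Eq:one}
1=\pm u_1\pm\dots\pm u_s
\end{equation}
with distinct $u_i\in\Gamma^D\setminus\{1\}$.

Now take a sum of units in which $\varepsilon$ occurs more than once. Choose $D$ so large that no term has the form $\pm\varepsilon u$ with $u\in\Gamma^D\setminus\{1\}$. Replace one copy of $\varepsilon$ by $\varepsilon$ times the right side of \eqref{Eq:one}. The new terms differ from each other and from all old terms. So the number of terms minus the number of distinct terms drops by one, and after finitely many steps all terms are distinct.
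\end{proof}

This completes the proofs of Theorems~\ref{Th:cyclo} and~\ref{Th:criterion}.

\end{document}
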